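# GENERICALLY ISOMORPHIC INVOLUTIONS AND EXTENSIONS OF ODD DEGREE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a regular local ring containing a field of characteristic different from 2, an Azumaya algebra with involution is determined up to isomorphism by its generic fibre. We give a short proof of this theorem of Panin. Cutting a twisted projective variety by quadrics produces the isomorphism over a finite étale extension of odd degree, and Scharlau's transfer brings it down to the base ring.

## Introduction

Let $R$ be a regular local ring containing a field of characteristic different from 2, with fraction field $K$. Is an Azumaya algebra with involution over $R$ determined by its extension to $K$? Panin [Pa] proved that it is. For matrix algebras with orthogonal involutions, this says that similarity of quadratic spaces over $R$ can be tested over $K$. We give a shorter proof, with no restriction on the residue field.

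The question belongs to the Grothendieck–Serre conjecture on generically trivial torsors. Panin's proof combines a purity theorem for similarity factors with Nisnevich's theorem for discrete valuation rings [Ni] and the theorem of Ojanguren and Panin on hermitian spaces [OP]. The conjecture has since been proved for regular local rings containing a field by Fedorov and Panin [FP], [Pa2]. The method was streamlined by Česnavičius and Fedorov [ČF], and Liu [Li] has treated all unramified regular local rings. These proofs construct a relative curve and then study torsors over an affine or projective line.

We use none of these results, and no relative curve. Given a torsor over a smooth variety, we move any point with values in a local ring into a prescribed dense open set, keeping the fibre of the torsor unchanged, at the cost of an étale extension of odd degree. The reason is a parity count. General quadrics through a section of a projective family cut out an even number of points, so an odd number remain when the section is removed. Apart from textbook material, the proof needs only Popescu's theorem, Witt cancellation and three classical facts on Azumaya algebras. Panin's purity theorem is bypassed, not reproved.

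The closest earlier work is that of Panin and Pimenov [PP]. They prove the moving statement for families of quadrics and combine it with a Springer theorem, and our overall plan is theirs. Their proof of that statement uses a fibration in curves, an equating lemma and a finite map to the affine line. We replace all three by twisting an equivariant compactification. Over fields, twisting is used for the same purpose by Duncan and Reichstein [DR, Theorem 8.3], and the moving of zero-cycles on smooth varieties is well known [GLL, Proposition 6.8]. Our descent step adapts the transfer argument of Bayer-Fluckiger and Lenstra [BL]; see [BS] for similarities over fields and [BFP, §7] for isometries over semilocal rings.

In §1 we state the main theorem (Theorem 1.1) and reduce it to a Similarity Theorem (Theorem 1.3). The Descent Lemma is proved in §2 and the Moving Lemma in §3. Together they give the geometric case of Theorem 1.3 in §4. The general case follows in §5.

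## §1. An Azumaya algebra with involution is determined by its generic fibre

Throughout, 2 is invertible in all rings. An *Azumaya algebra with involution* over a commutative ring $R$ is an $R$-algebra $A$, Azumaya over its centre $Z$, with an $R$-linear involution $\sigma$. We require that either $Z=R$, or $Z$ is quadratic étale over $R$ and $Z^\sigma=R$. Subscripts denote extension of scalars.

**1.1. Theorem (Main).** *Let $R$ be a regular local ring containing a field of characteristic different from 2, and let $K$ be its fraction field. If two Azumaya algebras with involution $(A_1,\sigma_1)$ and $(A_2,\sigma_2)$ over $R$ become isomorphic over $K$, then they are isomorphic over $R$.*

For $\alpha\in A^*$ with $\sigma(\alpha)=\alpha$, let $\langle\alpha\rangle$ denote the hermitian form $\sigma(x)\alpha y$ on the right $A$-module $A$.

**1.2. Definition.** A *triple* $\mathcal H=(A,\sigma,\alpha)$ over a commutative ring $R$ is an Azumaya algebra with involution together with such an element $\alpha$. It is *scalar* if $\sigma(g)\alpha g\in R^*$ for some $g\in A^*$, that is, if $\langle\alpha\rangle\simeq\langle u\rangle$ for some $u\in R^*$.

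**1.3. Theorem (Similarity Theorem).** *Let $R$ and $K$ be as in Theorem 1.1, and let $\mathcal H$ be a triple over $R$. If $\mathcal H_K$ is scalar, then so is $\mathcal H$.*

### Reduction to the Similarity Theorem

We follow the standard translation into hermitian forms, as in [Pa, §1]. It uses three classical facts.

1. The Brauer group of a regular domain injects into that of its fraction field [AG, Theorem 7.2].
2. Over a connected semilocal ring, Brauer equivalent Azumaya algebras of equal rank are isomorphic [DM].
3. Every automorphism of an Azumaya algebra over a semilocal ring is inner (Skolem–Noether; see [AG, §3]).

Let $\varphi$ be an isomorphism over $K$ as in Theorem 1.1. The centre of $A_i$ is the integral closure of $R$ in the centre of $A_{i,K}$. So $\varphi$ identifies the two centres with one ring $Z$, on which $\sigma_1$ and $\sigma_2$ agree. This ring is a product of at most two regular semilocal domains. By (1) and (2), $A_1$ and $A_2$ are isomorphic $Z$-algebras.

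We may therefore assume that $A_1=A_2=A$ and that $\varphi$ is $Z$-linear. Put $\sigma=\sigma_1$. By (3), there are $\alpha\in A^*$ and $g\in A_K^*$ with
$$\sigma_2(x)=\alpha^{-1}\sigma(x)\alpha,\qquad \varphi(x)=gxg^{-1}.$$
Substitution shows that
$$x\mapsto gxg^{-1}\ \text{ carries }\sigma\text{ to }\sigma_2\iff \sigma(g)\alpha g\ \text{ is central}.\tag{$*$}$$
Thus $c=\sigma(g)\alpha g$ lies in $Z_K^*$, and $\sigma(\alpha)=\lambda\alpha$ with $\lambda=\sigma(c)/c$. We have $\lambda\sigma(\lambda)=1$ and $\lambda=\sigma(\alpha)\alpha^{-1}\in Z$.

If $Z=R$, then $\lambda=1$. Otherwise choose $\varepsilon\in Z^*$ with $\sigma(\varepsilon)=-\varepsilon$. Both $z=1+\lambda$ and $z=\varepsilon(1-\lambda)$ satisfy $\lambda\sigma(z)=z$. One of them is a unit, because the norms of $1+\lambda$ and $1-\lambda$ add up to 4 in the local ring $R$. Replacing $\alpha$ by $z\alpha$ for this unit does not change $\sigma_2$, and it makes $\alpha$ symmetric.

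Now $c$ is central and symmetric, so $c\in K^*$. Hence the triple $(A,\sigma,\alpha)$ is scalar over $K$. Theorem 1.3 gives $g'\in A^*$ with $\sigma(g')\alpha g'\in R^*$. By $(*)$, conjugation by $g'$ is an isomorphism $(A,\sigma_1)\to(A,\sigma_2)$. ∎

## §2. A Descent Lemma

We use Witt cancellation in the following form, due to Reiter and Keller (see [Fi, §2]). If $h,h',h''$ are nonsingular hermitian spaces over an Azumaya algebra with involution over a local ring, then $h\perp h''\simeq h'\perp h''$ implies $h\simeq h'$.

**2.1. Lemma (Descent Lemma).** *Let $R$ be a local ring with residue field $\kappa$, and let $S$ be a finite étale $R$-algebra of odd degree. Assume that $\kappa$ is infinite or that $S$ is local. If a triple $\mathcal H=(A,\sigma,\alpha)$ over $R$ becomes scalar over $S$, then it is scalar.*

*Proof.* Let $2m+1$ be the degree of $S$, and let $\langle\alpha\rangle_S\simeq\langle u\rangle$ with $u\in S^*$. We may replace $u$ by $uc^2$ for any $c\in S^*$. We first choose $c$ so that $uc^2$ generates the $R$-algebra $S$. By Nakayama's lemma, it suffices to do this when $R=\kappa$.

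If $\kappa$ is infinite, the suitable $c$ form an open subset of the affine space underlying $S$. This subset is nonempty over an algebraic closure, where $S$ splits, so it has a rational point. If $\kappa$ is finite, then $S$ is a finite field. Let $\gamma$ generate the cyclic group $S^*$. The coset $uS^{*2}$ contains $\gamma$ or $\gamma^2$. Both generate $S$ over $\kappa$, since $[S:\kappa(\gamma^2)]$ is odd and at most 2.

So we may assume that $1,u,\dots,u^{2m}$ is a basis of $S$. Let $s:S\to R$ be the coefficient of $u^{2m}$, and define symmetric bilinear forms on the $R$-module $S$ by
$$\phi(x,y)=s(xy),\qquad \psi(x,y)=s(uxy).$$
The Gram matrix of $\phi$ has ones on the antidiagonal and zeros above it. Hence $\phi$ is nonsingular, and so is $\psi$, as $u$ is a unit. Both forms vanish on the direct summand with basis $1,u,\dots,u^{m-1}$. Each therefore splits off $m$ hyperbolic planes:
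$$\phi\simeq\langle a\rangle\perp m\langle1,-1\rangle,\qquad \psi\simeq\langle b\rangle\perp m\langle1,-1\rangle,\qquad a,b\in R^*.$$

Compose the isometric forms $\langle\alpha\rangle_S$ and $\langle u\rangle$ with $\mathrm{id}\otimes s:A\otimes_RS\to A$. We obtain an isometry $\langle\alpha\rangle\otimes\phi\simeq\langle1\rangle\otimes\psi$ of hermitian spaces over $A$, that is,
$$\langle a\alpha\rangle\perp m\langle\alpha,-\alpha\rangle\simeq\langle b\rangle\perp m\langle1,-1\rangle .$$
In the basis $(1,1)$, $\frac12(\alpha^{-1},-\alpha^{-1})$, the form $\langle\alpha,-\alpha\rangle$ has matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which does not depend on $\alpha$. So $\langle\alpha,-\alpha\rangle\simeq\langle1,-1\rangle$. Cancellation gives $\langle a\alpha\rangle\simeq\langle b\rangle$, whence $\langle\alpha\rangle\simeq\langle b/a\rangle$. ∎

## §3. A Moving Lemma

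**3.1. Theorem (Moving Lemma).** *Let $G$ be a smooth affine algebraic group over a field $k$. Let $X$ be a smooth irreducible affine $k$-scheme, $X'\subset X$ a nonempty open subscheme and $T\to X$ a $G$-torsor. Let $R$ be a local $k$-algebra with infinite residue field, and let $x\in X(R)$. Then there are a finite étale $R$-algebra $S$ of odd degree and a point $y\in X'(S)$ such that the $G$-torsors $y^*T$ and $(x^*T)_S$ are isomorphic.*

We first show how to move a section of a projective family.

**3.2. Lemma.** *Let $R$ be a local ring with infinite residue field $\kappa$. Let $\overline W\subset\mathbb P^N_R$ be a closed subscheme, and let $W'\subset W\subset\overline W$ be open subschemes. Suppose that*

1. *$W$ is smooth over $R$ of relative dimension $n\ge1$ and has an $R$-point $w$;*
2. *$\dim(\overline W_\kappa\setminus W'_\kappa)<n$.*

*Then $W'$ has a point with values in a finite étale $R$-algebra of odd degree.*

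*Proof.* Choose coordinates $t_0,\dots,t_N$ in which $w=(1:0:\dots:0)$, and let $e$ be the closed point of $w$. Let $L$ be the space of quadratic forms over $\kappa$ with no $t_0^2$ term. We claim that a general $(Q_1,\dots,Q_n)\in L^n$ has the following properties.

- (a) The $Q_i$ have no common zero in $\overline W_\kappa\setminus W'_\kappa$, except possibly $e$.
- (b) At every common zero in $W_\kappa$, their differentials on $W_\kappa$ are linearly independent.

This is the usual Bertini count, which we carry out over an algebraic closure of $\kappa$. At a point $z\ne e$, some $t_j$ with $j\geq1$ is nonzero. Since $L$ contains $t_jt_0,\dots,t_jt_N$, its elements have arbitrary value and differential at $z$. So the tuples vanishing at $z$ have codimension $n$ in $L^n$, and (a) follows from (2). For $z\in W_\kappa\setminus\{e\}$, the tuples vanishing at $z$ with dependent differentials have codimension $n+1$, while $z$ varies in dimension $n$. This gives (b) away from $e$. At $e$ the differentials are arbitrary, because $L$ contains $t_0t_1,\dots,t_0t_N$. The claim follows.

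As $\kappa$ is infinite, such a tuple exists over $\kappa$. Lift it to quadratic forms over $R$ with no $t_0^2$ term, and let $D\subset\overline W$ be their common zero scheme. It contains the section $w$.

The scheme $D$ is proper over the local ring $R$, so any open subset of $D$ containing the closed fibre is all of $D$. By (a), it follows that $D\subset W$. By (b) and the Jacobian criterion, it follows that $D$ is étale over $R$. Being also proper, $D$ is finite étale. By Bézout's theorem on the closed fibre, its degree is $2^n\delta$, where $\delta$ is the degree of the closure of $W_\kappa$ in $\mathbb P^N_\kappa$.

A section of a finite étale scheme is open and closed. Hence $D=w\sqcup D'$, where $D'$ is finite étale of odd degree $2^n\delta-1$. By (a), the closed fibre of $D'$ lies in $W'$. Since $D'$ is finite over $R$, we conclude that $D'\subset W'$. ∎

*Proof of Theorem 3.1.* If $X'=X$, take $S=R$ and $y=x$. Otherwise, $T$ is a smooth affine $k$-scheme of pure dimension $n=\dim X+\dim G\geq1$. The preimage $T'$ of $X'$ is open and $G$-stable. It is dense in $T$, because $T\to X$ is an open map.

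Choose a finite-dimensional $G$-stable subspace of $k[T]$ that generates this algebra. It gives an equivariant closed embedding of $T$ in a representation $V$ of $G$. Let $\overline T$ be the closure of $T$ in the projective completion $\mathbb P(V\oplus k)$ of $V$. Then $\overline T$ is $G$-stable, $T$ is open in $\overline T$, and $\dim(\overline T\setminus T')<n$.

Now twist the $G$-schemes $T'\subset T\subset\overline T\subset\mathbb P(V\oplus k)$ by the torsor $P=x^*T$ over $R$. Recall that the twist of such a $G$-scheme $Y$ is obtained from $Y_R$ by étale descent, and that its $S$-points are the $G$-equivariant $k$-morphisms $P_S\to Y$. The twist of $V\oplus k$ is a finitely generated projective $R$-module, hence free. So we obtain $R$-schemes
$$W'\subset W\subset\overline W\subset\mathbb P^N_R .$$

Over an étale cover of $R$ that trivializes $P$, this chain becomes the base change of the original one. Therefore $\overline W$ is closed in $\mathbb P^N_R$, the subschemes $W'$ and $W$ are open in $\overline W$, the scheme $W$ is smooth of relative dimension $n$, and condition (2) of Lemma 3.2 holds. Moreover, the projection $P=x^*T\to T$ is equivariant, so it is an $R$-point of $W$.

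Lemma 3.2 now gives a finite étale $R$-algebra $S$ of odd degree and an equivariant morphism $P_S\to T'$. On quotients by $G$, this morphism induces a point $y\in X'(S)$. The resulting map $P_S\to y^*T$ is a morphism of $G$-torsors, hence an isomorphism. ∎

## §4. Geometric case of the Similarity Theorem

In this section $k$ is a field of characteristic different from 2, $X$ is a smooth irreducible affine $k$-scheme, and $\mathcal H$ is a triple over $k[X]$.

An *isomorphism of triples* $(A,\sigma,\alpha)\to(A',\sigma',\alpha')$ is an isomorphism $\theta$ of algebras with involution, together with an element $g\in A'^*$ such that $\sigma'(g)\alpha'g=\theta(\alpha)$. Thus $g$ is an isometry $\langle\theta(\alpha)\rangle\to\langle\alpha'\rangle$. Composition is given by $(\theta',g')(\theta,g)=(\theta'\theta,\,g'\theta'(g))$. The property of being scalar is preserved by isomorphisms and by extension of scalars.

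**4.1. Lemma.** *There are a smooth affine $k$-group $G$ and a $G$-torsor $T\to X$ with the following property: for every $k$-algebra $S$ and all $x,y\in X(S)$, if $x^*T\simeq y^*T$, then $x^*\mathcal H\simeq y^*\mathcal H$.*

*Proof.* Over a strictly henselian local $k$-algebra $O$, an Azumaya algebra with involution comes from one of the split models $(B,\tau)$ over $k$ (see [Kn, Chapter III, §8]). These are $M_r(k)$ with the transpose, $M_{2r}(k)$ with the standard symplectic involution, and $M_r(k)\times M_r(k)^{\mathrm{op}}$ with the exchange involution.

A symmetric unit $\alpha$ of such an $O$-algebra is a unit of the finite commutative $O$-algebra $O[\alpha]$. The latter is a product of strictly henselian local rings, so $\alpha=\beta^2$ with $\beta\in O[\alpha]$. As $\beta$ is symmetric, $\langle\alpha\rangle\simeq\langle1\rangle$.

Thus $\mathcal H$ is étale locally isomorphic to a triple $\mathcal H_0=(B,\tau,1)$. The model $(B,\tau)$ is the same everywhere, since $X$ is connected. Put
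$$G=\mathbf{Aut}(\mathcal H_0)=\mathbf U(B,\tau)\rtimes\mathbf{Aut}(B,\tau).$$
In the three cases, the factors are $\mathbf O_r$ and $\mathbf{PGO}_r$; $\mathbf{Sp}_{2r}$ and $\mathbf{PGSp}_{2r}$; and $\mathbf{GL}_r$ and $\mathbf{PGL}_r\rtimes\mathbb Z/2$. So $G$ is smooth and affine.

The sheaf $T=\mathbf{Isom}(\mathcal H_{0,X},\mathcal H)$ is a $G$-torsor over $X$, and its formation commutes with base change. By étale descent, two forms of $\mathcal H_0$ with isomorphic torsors are isomorphic. ∎

**4.2. Theorem.** *Suppose that $\mathcal H$ is scalar over a nonempty affine open subscheme $X'\subset X$. Then $x^*\mathcal H$ is scalar for every local $k$-algebra $R$ and every $x\in X(R)$.*

*Proof.* Suppose first that the residue field of $R$ is infinite. Apply the Moving Lemma to the torsor of Lemma 4.1. We obtain a finite étale $R$-algebra $S$ of odd degree and a point $y\in X'(S)$ with $(x^*\mathcal H)_S\simeq y^*\mathcal H$. The triple $y^*\mathcal H$ is scalar, because $y$ factors through $X'$. By the Descent Lemma, $x^*\mathcal H$ is scalar.

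For a finite residue field we use a tower of odd degree extensions, as in [Pa, §7]. Put $R_0=R$ and $R_{i+1}=R_i[t]/(p_i)$, where $p_i$ is a monic cubic that is irreducible over the residue field of $R_i$. Each $R_i$ is local and finite étale of degree $3^i$ over $R$. Their union is a local ring with infinite residue field, so $x^*\mathcal H$ becomes scalar over it by the first case. It is then scalar over some $R_i$. Since $R_i$ is local, the Descent Lemma shows that $x^*\mathcal H$ is scalar over $R$. ∎

## §5. Proof of the Similarity Theorem

*Proof of Theorem 1.3.* Let $k$ be the prime field of $R$. Popescu's theorem [St, Tag 07GC] implies that a regular ring containing a perfect field is a filtered direct limit of smooth algebras over that field. Write $R=\varinjlim C_j$ with each $C_j$ smooth over $k$.

Since $\mathcal H_K$ is scalar, $\mathcal H$ is scalar over $R_f$ for some nonzero $f\in R$. The triple $\mathcal H$, the element $f$ and the relation $\sigma(g)\alpha g\in R_f^*$ involve only finitely many elements and equations. So for some $j$ there are a triple $\mathcal H_j$ over $C_j$ inducing $\mathcal H$ and an element $f_j\in C_j$ mapping to $f$, such that $\mathcal H_j$ is scalar over $(C_j)_{f_j}$.

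Let $X$ be the connected component of $\operatorname{Spec}C_j$ through which $\operatorname{Spec}R$ maps, and let $x\in X(R)$ be the resulting point. The scheme $X$ is smooth, irreducible and affine. Its open subscheme $X'=X_{f_j}$ is nonempty, because $f\ne0$. By Theorem 4.2, the triple $\mathcal H=x^*\mathcal H_j$ is scalar. This proves Theorem 1.3, and with it Theorem 1.1. ∎
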